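\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calL}{\mathcal{L}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Continuous Spectrum for Codimension-One Tilings]{Continuous Spectrum and Quasi-Ballistic Transport for Laplacians Associated with Codimension-One Tilings}
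\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canonical cut-and-project tilings of codimension one, such as the Rauzy tiling of the plane by rhombi, are the higher-dimensional analogs of the Fibonacci chain. For every totally irrational slope and all but countably many phases, we prove that the tile Laplacian of the planar tiling has purely continuous spectrum, apart from possible locally-supported eigenfunctions at one energy. A similar statement holds for the vertex hopping model in every dimension, and Sturmian Schr\"odinger operators on $\Z^d$ have no eigenvalues at any coupling, again outside countably many phases. For almost every slope and every algebraic slope, we also prove that the Laplacians almost surely have mean square displacement at least $T^2/(\log T)^C$ at time $T$, and that their spectra have box-counting dimension one.
\end{abstract}

\maketitle
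\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Prologue}
The first question about a quantum particle in a quasicrystal is whether it stays trapped or spreads. For the Fibonacci chain and the other Sturmian models, it is known that there are no eigenvalues \cite{Suto,BIST,DKL}; see \cite{DP,HP} for more general codings of rotations. The proofs combine local repetitions with $2\times2$ transfer matrices, so they are confined to one dimension.

In the plane, a particle can be trapped on finitely many tiles. Damanik, Embree, Fillman, and Mei \cite{DEFM} exhibited such eigenfunctions for four Penrose tilings and for the Ammann--Beenker tiling. They account for all jumps of the integrated density of states (IDS) \cite{KLS}. This leaves the spectral type at all other energies undecided, because a continuous IDS is compatible with Anderson localization. Continuous spectrum is known for separable models (see \cite{DGS}), for topologically generic Delone sets \cite{LS}, and for aperiodic tilings designed to have a periodic adjacency graph \cite{HL}. We know of no theorem that excludes localization for the tile or vertex model of a canonical cut-and-project tiling in dimension $d\ge2$.

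We prove such a theorem for tilings of codimension one. Vidal and Mosseri \cite{VM} proposed these as the simplest non-separable quasicrystals. Computations for the vertex hopping model by Triozon, Vidal, Mosseri, and Mayou \cite{TVMM} indicate delocalized states and transport that is fastest near the band edges. For the Laplacians, we show that the lower band edge makes transport ballistic up to logarithms.

\subsection{Setting and Results}
Throughout, $d\ge2$, and the \emph{slope} $\mathbf a=(\alpha_1,\dots,\alpha_{d+1})$ has positive, rationally independent entries with sum one. Put $\alpha=(\alpha_1,\dots,\alpha_d)$, $\T=\R/\Z$, and $G=\{\alpha\cdot n:n\in\Z^d\}\subset\T$. For a \emph{phase} $\theta$, let
\[
\calV_\theta=\{x\in\Z^{d+1}:0\le \ell(x)<1\},\qquad \ell(x)=\theta+\mathbf a\cdot x .
\]
Take the $d$-dimensional faces of $\Z^{d+1}$ with all vertices in $\calV_\theta$ and project them along $(1,\dots,1)$. The result is the \emph{canonical codimension-one tiling} $\calT_\theta$ of $\R^d$. For $d=2$ it is a tiling by rhombi. The slope $(\rho,\rho^2,\rho^3)$ with $\rho+\rho^2+\rho^3=1$ gives the \emph{Rauzy tiling}, which is generated by a substitution \cite{AI}.

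The \emph{Laplacian} of a graph is $[\Delta\psi](v)=\sum_{u\sim v}(\psi(v)-\psi(u))$. For $d=2$, the \emph{tile Laplacian} $\Delta_\theta$ is the Laplacian of the graph in which two tiles are adjacent if they share an edge. This is the model of \cite{DEFM}. For any $d$, the vertices and edges of $\calT_\theta$ form the \emph{vertex graph}. Its adjacency operator $A_\theta$ is the hopping model of \cite{VM,TVMM}. An eigenfunction is \emph{locally supported} if its support is finite.

\begin{theorem}\label{t:plane}
Let $d=2$. For every slope and all but countably many $\theta$, the only possible eigenvalue of $\Delta_\theta$ is $6$, and the only possible eigenvalue of $A_\theta$ is $0$. In both cases the eigenspace is the closed span of the locally-supported eigenfunctions, and the spectrum on its orthogonal complement is purely continuous.
\end{theorem}

\begin{theorem}\label{t:alld}
Let $d\ge2$ and fix any slope.
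\begin{enumerate}
\item[(a)] For all but countably many $\theta$, the operator $A_\theta$ has purely continuous spectrum on the orthogonal complement of its locally-supported eigenfunctions.
\item[(b)] Let $\lambda\in\R$ and $0<\beta<1$, and let $L$ be the Laplacian of $\Z^d$. If $\theta\notin G\cup(\beta+G)$ and $2\theta\notin\beta+G$, then
\begin{equation}\label{e:sturm}
[H_\theta\psi](n)=[L\psi](n)+\lambda\,\chi_{[0,\beta)}(\theta+\alpha\cdot n\bmod 1)\,\psi(n)
\end{equation}
has no eigenvalues in $\ell^2(\Z^d)$.
\end{enumerate}
\end{theorem}

For transport we need an arithmetic condition. Write $|x|_\T$ for the distance from $x$ to the integer lattice, and assume that
\begin{equation}\label{e:DC}
\inf_{m\in\Z\setminus\{0\}}|m|\,|m\alpha|_\T^{\,d-\delta}>0\qquad\text{for every }\delta\in(0,1).
\end{equation}
This holds for almost every slope by the Borel--Cantelli lemma. By Schmidt's theorem \cite{Sch} it holds for every algebraic slope, including that of the Rauzy tiling.

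\begin{theorem}\label{t:transport}
Assume \eqref{e:DC}. Let $H_\theta$ be the tile Laplacian \textup{(}$d=2$\textup{)} or the Laplacian of the vertex graph \textup{(}$d\ge2$\textup{)}. There is a constant $C$ with the following properties.
\begin{enumerate}
\item[(a)] For almost every $\theta$, every starting site $o$, and all sufficiently large $T$,
\[
\sum_u\dist(u,o)^2\,|\langle\delta_u,e^{-iTH_\theta}\delta_o\rangle|^2\ \ge\ \frac{T^2}{(\log T)^C}.
\]
\item[(b)] For small $\eta$, at least $\eta^{-1}|\log\eta|^{-C}$ intervals of length $\eta$ are needed to cover the spectrum. In particular, the spectrum has box-counting dimension one.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(a)] Theorems~\ref{t:plane} and~\ref{t:alld} need no Diophantine condition and no small or large parameter. The proof also shows that each planar IDS has at most one jump, which answers the analog of \cite[Question~8.5]{DEFM} for these tilings.
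\item[(b)] The mean square displacement is always $O(T^2)$, so Theorem~\ref{t:transport} determines its exponent, without averaging in time or phase. Earlier ballistic or long-time ballistic results in higher dimensions, such as \cite{KPS,BG}, rely on smooth quasi-periodic coefficients or on high-order correctors. Here the coefficients are step functions.
\item[(c)] We do not decide whether the continuous spectrum is singular or absolutely continuous. Nor do we reach the Penrose and Ammann--Beenker tilings. There an infinitesimal change of phase can flip an infinite line of tiles, whereas our arguments need it to flip finitely many.
\end{enumerate}
\end{remark}

The proof of continuous spectrum counts eigenfunctions over the whole hull. If crossing a discontinuity in $\theta$ is a perturbation of total rank $r$, then an energy at which the IDS is continuous has at most $r/2$ independent eigenfunctions, summed over all translation classes of tilings. Equality is possible for only countably many energies. On the other hand, reflection makes eigenfunctions come in pairs. This is enough when $r\le4$, and the tile Laplacian needs the borderline case.

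The proof of transport uses Aubry duality, in the form of \cite{GJLS}, to replace the Laplacian by a finite matrix on each time scale. A version of the $f$-sum rule of solid state physics then shows that a low-energy particle loses very little velocity when the time doubles.

Finite-rank jumps in the phase were used by Jitomirskaya and Kachkovskiy \cite{JK} to prove localization for monotone potentials. Pairing an eigenfunction with its reflection, at the price of countably many phases, appears in the work of Avila, Jitomirskaya, and Marx \cite{AJM} on self-dual Harper models.

\section{Preliminaries}

\subsection{Step Families}

\begin{definition}
A \emph{step family} is a family of self-adjoint operators on $\ell^2(\Z^d)$ with entries
\[
H_\theta(n,n')=c_{n'-n}(\theta+\alpha\cdot n),\qquad\theta\in\T,
\]
where the $c_j$ are right-continuous step functions, only finitely many of them nonzero. Let $H_{\theta-}$ denote the entrywise left limit. The phase $\theta$ is \emph{singular} if the \emph{flip} $H_\theta-H_{\theta-}$ is nonzero.

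The singular phases form finitely many orbits $\theta_1+G,\dots,\theta_p+G$. Since $n\mapsto\alpha\cdot n\in\T$ is injective, each flip has finitely many nonzero entries. The \emph{flip rank} is
\[
r=\sum_{i=1}^p\rank(H_{\theta_i}-H_{\theta_i-}).
\]
The family is \emph{symmetric} if, for some $\beta\in\T$, the operators $H_\theta$ and $H_{\beta-\theta}$ are unitarily equivalent for every nonsingular $\theta$.
\end{definition}

Operators with phases in one orbit are translates of each other. Every finite block of $H_\theta$ persists when $\theta$ is slightly increased, so the spectrum $\Sigma$ does not depend on $\theta$. The map $\theta\mapsto H_\theta$ is strongly continuous at nonsingular phases.

Let $\mu_\theta$ be the spectral measure of $H_\theta$ and $\delta_0$. The density of states measure is $\nu=\int_\T\mu_\theta\,d\theta$, and the IDS is its distribution function.

\subsection{Tilings as Step Families}

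\begin{prop}\label{p:models}
The operators $A_\theta$, the operators \eqref{e:sturm}, and the tile Laplacians $\Delta_\theta$ form symmetric step families, with flip ranks at most $2$, $2$, and $4$, respectively. The Laplacians of the vertex graphs also form a step family. In the vertex and tile graphs, sites labeled by neighboring points of $\Z^d$ are at uniformly bounded distance.
\end{prop}

\begin{proof}
For \eqref{e:sturm}, each endpoint of $[0,\beta)$ contributes a change of one diagonal entry. The reflection $n\mapsto-n$ gives the symmetry.

For the tilings, identify $\Z^{d+1}/\Z(1,\dots,1)$ with $\Z^d$ through the basis $e_1,\dots,e_d$. Each class $n$ has exactly one representative $x\in\calV_\theta$, and $\ell(x)$ is the fractional part of $\theta+\alpha\cdot n$. There is an edge from $n$ to $n+e_i$ exactly when $\ell(x)<1-\alpha_i$. Thus the vertex models are step families whose singular phases form the orbit $G$. At $\theta=0$ only edges at the site $0$ change, so the flip of $A_\theta$ has rank at most two. If the edge from $n$ to $n+e_i$ is absent, then $n+e_i$ is represented by $x-\sum_{j\ne i}e_j$, at distance $d$ from $x$. For $\theta\notin G$, the map $x\mapsto-x$ sends $\calV_\theta$ onto $\calV_{1-\theta}$, which gives the symmetry of all the tiling models.

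Now let $d=2$. The face based at $x$ and spanned by $e_i,e_j$ is a tile exactly when $0\le\ell(x)<\alpha_k$, where $\{i,j,k\}=\{1,2,3\}$. Each tile is the union of two triangles of the triangular lattice, one of each orientation. Give the label $n$ to the tile containing the triangle $\{n,n-e_1,n+e_3\}$. If $x$ represents $n$, this tile has $k=1,2,3$ and is based at $x$, $x-e_1$, $x-e_1-e_2$, according as $\ell(x)$ lies in
\[
[0,\alpha_1),\qquad[\alpha_1,\alpha_1+\alpha_2),\qquad[\alpha_1+\alpha_2,1).
\]
Hence $\Delta_\theta$ is a step family whose singular phases form the orbit $G$. Tiles with neighboring labels share a vertex, so they are at bounded distance.

At $\theta=0$ only three tiles change: a hexagon passes from one of its two tilings to the other. Let $u_1,u_2,u_3$ be their labels. These tiles are mutually adjacent before and after the flip, and each keeps the outer edge of its labeling triangle. The other three outer edges of the hexagon lead to tiles $w_1,w_2,w_3$ and are permuted cyclically. All degrees equal four, so up to sign the flip is $W+W^*$, where
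\[
W=\sum_{i\in\Z/3\Z}\langle\delta_{w_i}-\delta_{w_{i-1}},\,\cdot\,\rangle\,\delta_{u_i}.
\]
The three vectors $\delta_{w_i}-\delta_{w_{i-1}}$ sum to zero. Therefore $\rank W\le2$ and $r\le4$.
\end{proof}

\section{Continuous Spectrum}

In this section $H_\theta$ is a step family of flip rank $r$.

\subsection{Variation in the Phase}
Fix $E\in\R$. Let $P_\theta$ be the projection onto $\ker(H_\theta-E)$, and let $Q_\theta\le P_\theta$ be the projection onto the closed span of its finitely supported elements. For $\eta>0$, put
\[
p_E(\theta)=P_\theta(0,0)=\mu_\theta(\{E\}),\qquad q_E(\theta)=Q_\theta(0,0),
\]
\[
f_\eta(x)=\frac{\eta}{\eta+i(x-E)},\qquad F_\eta(\theta)=\int f_\eta\,d\mu_\theta .
\]
By dominated convergence, $F_\eta\to p_E$ pointwise as $\eta\downarrow0$. We write $\Var$ for the pointwise total variation on $\T$. It is lower semicontinuous under pointwise convergence.

\begin{lemma}\label{l:var}
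We have $\Var F_\eta\le r$ for all $\eta>0$. Moreover, $\Var p_E\le r$ and $\Var q_E\le2r$.
\end{lemma}

\begin{proof}
For a cube $B\subset\Z^d$, let $H^B_\theta$ be the compression of $H_\theta$ to $B$, and set $R_\theta^B=f_\eta(H^B_\theta)$. This is a step function of $\theta$. At most $|B|+o(|B|)$ phases in each singular orbit have a flip with a nonzero entry in a row or column indexed by $B$.

Since $|2f_\eta-1|=1$ on $\R$, each jump of $R^B_\theta$ has norm at most one. By the resolvent identity, its rank is at most the rank of the flip. The trace norms of all the jumps therefore sum to at most $(r+o(1))|B|$, and so
\[
\sum_{n\in B}\Var R^B_{\bullet}(n,n)\le(r+o(1))|B| .
\]
We can thus choose $n=n(B)$ with $\dist(n,\Z^d\setminus B)\to\infty$ and $\Var R_\bullet^B(n,n)\le r+o(1)$ as $B$ grows. For every $\theta$,
\[
R^B_{\theta-\alpha\cdot n}(n,n)=R_\theta^{B-n}(0,0)\longrightarrow F_\eta(\theta)
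\]
by strong convergence. This proves $\Var F_\eta\le r$, and hence $\Var p_E\le r$.

For $q_E$, let $R_\theta^B$ be instead the projection onto the eigenfunctions of $H_\theta$ at energy $E$ that are supported in $B$. Across a flip of rank $r_i$, the two spaces share a subspace of codimension at most $r_i$ in each, namely the vectors annihilated by the flip. The jump has trace norm at most $2r_i$, and the same argument applies.
\end{proof}

\begin{lemma}\label{l:local}
For each $E$, we have $P_\theta=Q_\theta$ for all but countably many $\theta$.
\end{lemma}

\begin{proof}
We begin with the usual boundary argument \cite{DS,KLS}. The restrictions to $B$ of vectors in $\ker(H_\theta-E)$ form a space of dimension at least $\Tr(\chi_BP_\theta)$. Any such restriction that vanishes on an inner boundary layer of $B$, of width twice the range of $H_\theta$, solves the eigenvalue equation on all of $\Z^d$. Thus $\Tr(\chi_BQ_\theta)\ge\Tr(\chi_BP_\theta)-o(|B|)$. Integrating over $\theta$ gives $\int q_E\ge\int p_E$, so $p_E=q_E$ almost everywhere.

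A function of bounded variation that vanishes almost everywhere vanishes off a countable set. Hence, outside countably many orbits, the projection $P_\theta-Q_\theta$ has zero diagonal.
\end{proof}

\subsection{Counting Eigenfunctions}
Lemma~\ref{l:local} handles the countably many atoms of $\nu$. To handle the uncountably many other energies, consider the total multiplicity
\[
m(E)=\sum_{[\theta]\in\T/G}\dim\ker(H_\theta-E)=\sum_{\theta\in\T}p_E(\theta).
\]

\begin{theorem}\label{t:mult}
If $\nu(\{E\})=0$, then $2m(E)\le r$. Among these energies, only countably many satisfy $2m(E)=r>0$.
\end{theorem}

\begin{proof}
If $\nu(\{E\})=0$, then $p_E$ vanishes almost everywhere. Given a finite set $\Theta\subset\T$, insert a zero of $p_E$ between each two consecutive points of $\Theta$. The variation of $p_E$ along the resulting cycle is $2\sum_\Theta p_E$. By Lemma~\ref{l:var}, $2m(E)\le r$.

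For the second statement, consider
\[
S=\{(\theta,E,p_E(\theta)):\nu(\{E\})=0,\ p_E(\theta)>0\}\subset\T\times\R^2 .
\]
Each value of $\theta$ and each value of $E$ occurs in only countably many points of $S$. Call $(\theta_0,E,w)\in S$ \emph{good} if $\theta_0$ is nonsingular and every neighborhood of the point contains uncountably many points of $S$. By second countability, all but countably many points of $S$ are good. It suffices to show that $2m(E)<r$ at a good point.

Choose $(\theta_j,E_j,w_j)\in S$ converging to $(\theta_0,E,w)$, with $\theta_j\ne\theta_0$ and with $E_j-E$ nonzero and of constant sign. Let $\eta_j=|E_j-E|$. The positive measures $\mu_{\theta_j}-w_j\delta_{E_j}$ converge weakly to $\mu_{\theta_0}-w\delta_E$, which has no atom at $E$. The functions $f_{\eta_j}$ are bounded by one and tend to zero uniformly away from $E$. Their integrals against these measures therefore tend to zero. Consequently,
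\[
\lim_j F_{\eta_j}(\theta_j)=\lim_j w_jf_{\eta_j}(E_j)=\frac{w}{1\pm i}=:z,
\qquad |z|+|w-z|=\sqrt2\,w .
\]

Take a cycle as above with $\theta_0\in\Theta$. For large $j$, the point $\theta_j$ lies between $\theta_0$ and one of the two adjacent zeros. Insert it there, and compute the variation of $F_{\eta_j}$ along the enlarged cycle. In the limit, one step between $0$ and $w$ is replaced by two steps through $z$. Lemma~\ref{l:var} gives
\[
2\sum_\Theta p_E+(\sqrt2-1)w\le r .
\]
Enlarging $\Theta$, we obtain $2m(E)\le r-(\sqrt2-1)w<r$.
\end{proof}

\begin{coro}\label{c:main}
For a symmetric step family with $r\le4$ and all but countably many $\theta$, the pure point subspace of $H_\theta$ is the closed span of its locally-supported eigenfunctions.
\end{coro}

\begin{proof}
Discard the singular phases and the phases with $2\theta\in\beta+G$. For each atom of $\nu$, discard the exceptional phases of Lemma~\ref{l:local}. This removes a countable set.

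Suppose that $\theta$ remains and that $H_\theta$ has an eigenvalue $E$ with $\nu(\{E\})=0$. The phase $\beta-\theta$ lies in a different orbit, so $m(E)\ge2$. By Theorem~\ref{t:mult}, $2m(E)=r=4$, and $E$ belongs to a fixed countable set. Each energy in this set is an eigenvalue on only two orbits. Hence there are only countably many such $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:alld}]
Part (a) follows from Proposition~\ref{p:models} and Corollary~\ref{c:main}.

The operator \eqref{e:sturm} has no locally-supported eigenfunction: if $n$ maximizes $n_1$ on the support, the equation fails at $n+e_1$. By Lemma~\ref{l:local}, $\nu$ has no atoms. An eigenvalue $E$ at one of the phases in (b) would give $2m(E)\ge4>r$, contrary to Theorem~\ref{t:mult}.
\end{proof}

\section{Rhombi}

Let $d=2$, and order the coordinates so that $\alpha_1>\alpha_2>\alpha_3$. To prove Theorem~\ref{t:plane}, we must find the possible energies of locally-supported eigenfunctions. We repeatedly use the following rule: a site outside the support of an eigenfunction cannot have exactly one neighbor in the support.

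\subsection{The Tile Model}

\begin{lemma}\label{l:six}
A locally-supported eigenfunction of $\Delta_\theta$ has eigenvalue $6$.
\end{lemma}

\begin{proof}
Increasing $\theta$ slightly, we may assume $\theta\notin G$. We use the dual description of de Bruijn \cite{dB}. The conditions $y_i\in\Z$ cut out three families of parallel lines in the plane $\{y\in\R^3:\ell(y)=0\}$, with no triple points. Tiles correspond to crossing points, and adjacent tiles correspond to consecutive crossings on a line.

Call $\alpha_1y_1$ the \emph{height}, and call the lines $y_1\in\Z$ \emph{horizontal}. The other two families cross in a lattice of \emph{grid points}. Its generators $a$ and $b$ raise the height by $\alpha_2$ and $\alpha_3$. Each edge of this lattice meets at most one horizontal line. We call the intersection an $a$-point or a $b$-point, according to the direction of the edge.

Let $\psi\ne0$ be finitely supported with $\Delta_\theta\psi=E\psi$, so that $\sum_{u\sim v}\psi(u)=(4-E)\psi(v)$. A highest point $v$ of the support cannot be a grid point. Indeed, since $\alpha_2>\alpha_3$, the neighbor of $v$ in direction $a$ would have all its other neighbors higher than $v$. So the highest points lie on a horizontal line $\calL$. Orient $\calL$ by the vector $a/\alpha_2-b/\alpha_3$, and let $v$ be the last point of the support on $\calL$.

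The upper neighbor $w$ of $v$ is a grid point and needs a second neighbor in the support. Hence both lower neighbors of $w$ lie on $\calL$ and carry opposite values. They are consecutive on $\calL$, and the $a$-point comes first. Thus $v$ is a $b$-point, and its predecessor $v^-$ satisfies $\psi(v^-)=-\psi(v)$.

The lower neighbor $g=w-b$ of $v$ lies less than $\alpha_3$ below $\calL$. The edge from $g$ to $g+a$ therefore crosses $\calL$, and it does so at the successor $v^+$ of $v$. The equation at $v^+$ reads $\psi(v)+\psi(g)=0$. The equation at $v$ now gives
\[
(4-E)\psi(v)=\psi(v^-)+\psi(g)=-2\psi(v).\qedhere
\]
\end{proof}

\begin{remark}
The eigenvalue $6$ does occur if $\alpha_3>1/4$. A vertex $x$ with $1-2\alpha_3\le\ell(x)<2\alpha_3$ has six neighbors, each of degree three. Alternating signs on the six tiles around $x$ give an eigenfunction.
\end{remark}

\subsection{The Vertex Model}

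\begin{lemma}\label{l:zero}
For $d=2$, a locally-supported eigenfunction of $A_\theta$ has eigenvalue $0$.
\end{lemma}

\begin{proof}
Let $A_\theta\psi=E\psi$ with $\psi\neq0$ finitely supported, and let $U$ be the part of the support on which $x_1$ is maximal. If $x\in U$, the rule gives $x+e_1\notin\calV_\theta$. Hence $\ell\ge\alpha_2+\alpha_3$ on $U$. If $x$ minimizes $\ell$ on $U$, then $x$ is the only neighbor of $x-e_2$ in $U$, so the rule forces $x-e_2-e_1\in\calV_\theta$. Hence $\ell\ge\alpha_1+\alpha_2=1-\alpha_3$ on $U$.

Now let $x\in U$ maximize $x_3-x_2$, and put $y=x-e_1-e_2$. The equations at $x$, at $x-e_2$, and at $x-e_2+e_3$ reduce to
\[
\psi(y+e_2)=E\psi(x),\qquad\psi(y)=-\psi(x),\qquad\psi(y+e_3)=0 .
\]
Also $\psi(y+e_1)=\psi(x-e_2)=0$. Since $\ell(y)<\alpha_3$, the neighbors of $y$ are the three points $y+e_i$. The equation at $y$ is therefore $E\psi(x)=-E\psi(x)$.
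\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:plane}]
Combine Proposition~\ref{p:models} and Corollary~\ref{c:main} with Lemmas~\ref{l:six} and~\ref{l:zero}. By Lemma~\ref{l:local}, the energies $6$ and $0$ are also the only possible jumps of the respective integrated densities of states.
\end{proof}

\section{Transport}

In this section, assume \eqref{e:DC}. Let $H=(H_\theta)$ be any step family of graph Laplacians in which neighboring points of $\Z^d$ are at uniformly bounded graph distance. Then
\begin{equation}\label{e:ell}
cL\le H_\theta\le CL .
\end{equation}
By Proposition~\ref{p:models}, this covers the operators of Theorem~\ref{t:transport}. The flip rank is now arbitrary. Constants, including those implicit in $\lesssim$, depend only on the family and on $\delta$ in \eqref{e:DC}.

\subsection{Basics}
Bounded measurable families $A=(A_\theta)$ with $A_\theta(n+j,n'+j)=A_{\theta+\alpha\cdot j}(n,n')$ form a von Neumann algebra with finite trace
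\[
\tau(A)=\int_\T A_\theta(0,0)\,d\theta.
\]
Put $\|A\|_1=\tau(|A|)$ and $\|A\|_2^2=\tau(A^*A)=\int\|A_\theta\delta_0\|^2d\theta$. We use H\"older's inequality for these norms, and the fact that $A\le B$ implies $\tau(e^{-A})\ge\tau(e^{-B})$; see \cite{FK}. In particular, \eqref{e:ell} gives
\begin{equation}\label{e:trace}
\tau(e^{-tH})\asymp t^{-d/2},\qquad t\ge1 .
\end{equation}
The ordinary trace norm and Hilbert--Schmidt norm are written $\|\cdot\|_{\rm tr}$ and $\|\cdot\|_{\rm HS}$.

Let $X$ be multiplication by $n_1$. Define
\[
\partial A=i[A,X],\qquad A^s_\theta=A_{\theta+s},\qquad\bar A=\int_\T A^s\,ds,\qquad A(T)=e^{iTH}Ae^{-iTH}.
\]
The operator $\bar A$ is a convolution and does not depend on $\theta$. The velocity is $V=\partial H$, and
\begin{equation}\label{e:disp}
\Big\|\int_0^TV(u)\delta_0\,du\Big\|=\|Xe^{-iTH}\delta_0\| .
\end{equation}
Left and right multiplication by $H$ are commuting self-adjoint operators for the norm $\|\cdot\|_2$. Let $\sigma$ be their joint spectral measure in the vector $V$. It is the finite measure on $\Sigma\times\Sigma$ with
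\[
\tau(f(H)Vg(H)V)=\int f(E)g(E')\,d\sigma(E,E').
\]

We also use Nash's H\"older estimate for symmetric, finite-range, uniformly irreducible Markov chains on $\Z^d$ \cite{SZ}; see also \cite{Del}. It provides $\kappa\in(0,1)$ such that
\begin{equation}\label{e:nash}
|e^{-tH_\theta}(x,z)-e^{-tH_\theta}(y,z)|\lesssim t^{-d/2-\kappa}
\end{equation}
for all $\theta$ and $z$, all $t\ge1$, and all $x,y$ whose distance is at most the range of $H$.

\subsection{The Heat Operator}
To select low energies, take $t$ large and put
\[
h=e^{-tH},\qquad v=\partial h,\qquad Z=t^{1-d/2},\qquad\zeta=\frac{\kappa}{16d}.
\]
By Duhamel's formula,
\begin{equation}\label{e:duh}
v=-\int_0^te^{-uH}Ve^{-(t-u)H}\,du .
\end{equation}

\begin{lemma}\label{l:heat}
For large $t$:
\begin{enumerate}
\item[(a)] $\|v\|^2+\|\partial^2h\|\lesssim t$, $\ \|\partial^2h\|_2\lesssim t^{1-d/4}$, and $\|v\|_2^2\gtrsim Z$;
\item[(b)] $\|h^s-h\|_1\lesssim t^{-\kappa}|s|_\T$ for all $s\in\T$;
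\item[(c)] $\|v-\bar v\|_2^2+\|[h,v]\|_2^2\lesssim t^{-4\zeta}Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For real $|z|\le1$, the Hermitian part of $e^{zX}He^{-zX}$ is $H+O(z^2)$. Hence $\|e^{zX}he^{-zX}\|\le e^{Ct|z|^2}$ for complex $|z|\le1$. Cauchy's estimates on $|z|=t^{-1/2}$ give the operator norm bounds. Next write $h=g^3$ with $g=e^{-tH/3}$. Every term in the Leibniz expansion of $\partial^2h$ has an undifferentiated factor, and $\|g\|_2\lesssim t^{-d/4}$. This gives the second bound.

Let $S_j$ be the unit shift in direction $j$. By \eqref{e:ell} and \eqref{e:trace},
\begin{equation}\label{e:grad}
\|h(S_j-1)\|_2^2=\|(S_j-1)h\|_2^2\lesssim\tau(hHh)\lesssim t^{-1-d/2}.
\end{equation}
It follows that $|\tau(hS_1h)|\gtrsim t^{-d/2}$. Since $\partial S_1=\pm iS_1$ and $\tau(\partial(h(S_1-1)h))=0$, we also have $|\tau(hS_1h)|\le2\|v\|_2\|(S_1-1)h\|_2$. Together these give $\|v\|_2^2\gtrsim Z$.

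(b) Let $[\nabla_j\psi](n)=\psi(n+j)-\psi(n)$ for $j\in\Z^d$. The difference $H^s-H$ is a sum of boundedly many terms $\nabla_j^*w_j\nabla_j$. Here $w_j$ multiplies by a bounded function of $\theta+\alpha\cdot n$, supported on a set of measure $O(|s|_\T)$. Let $\chi_j$ be the indicator of that set. By \eqref{e:nash} and $d\ge2$, we have $\|e^{-uH_\theta}(\delta_j-\delta_0)\|^2\lesssim u^{-1-\kappa}$ for all $u>0$. Therefore
\[
\|e^{-uH}\nabla_j^*\chi_j\|_2^2\lesssim|s|_\T\,u^{-1-\kappa},
\]
and the same bound holds with $H^s$ in place of $H$. Duhamel's formula and H\"older's inequality give
\[
\|h^s-h\|_1\lesssim|s|_\T\int_0^t\big(u(t-u)\big)^{-(1+\kappa)/2}du\lesssim t^{-\kappa}|s|_\T .
\]

(c) Let $h_n(m)$ be the $m$th Fourier coefficient of $\theta\mapsto h_\theta(0,n)$, and put $b_m=\sum_n|h_n(m)|^2$. Then
\[
\sum_m|e^{2\pi ims}-1|^2\,b_m=\|h^s-h\|_2^2\le\|h^s-h\|_1 .
\]
Let $m_0=t^{(d-\kappa)/2}$. Averaging over $0\le s\le1/m_0$ and using (b) gives
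\[
\sum_{|m|\ge m_0}b_m\lesssim t^{-\kappa}/m_0=t^{-d/2-\kappa/2}.
\]
For $s=\alpha_j$, the family $h^s$ is the conjugate of $h$ by a unit shift. So \eqref{e:grad} gives $\sum_m|m\alpha|_\T^2\,b_m\lesssim t^{-1-d/2}$. By \eqref{e:DC} with $\delta=\kappa/2$, we have $|m\alpha|_\T^{-2}\lesssim t^{1-8\zeta}$ for $0<|m|<m_0$. Altogether,
\[
\|h-\bar h\|_2^2=\sum_{m\ne0}b_m\lesssim t^{-d/2-8\zeta}.
\]
By the Cauchy--Schwarz inequality and (a),
\[
\|v-\bar v\|_2^2\le\|h-\bar h\|_2\,\|\partial^2(h-\bar h)\|_2\lesssim t^{-4\zeta}Z .
\]
Finally, $\bar h$ and $\bar v$ commute, so $[h,v]=[h-\bar h,v]+[\bar h,v-\bar v]$. The bounds just proved complete (c).
\end{proof}

\subsection{A Sum Rule}
From now on, $dk$ denotes normalized Haar measure. Let $K(k)$ be a smooth $2\pi$-periodic family of Hermitian $M\times M$ matrices, with eigenvalues $\lambda_1\ge\dots\ge\lambda_M$. Let $K'_{ij}$ be the entries of the derivative in a corresponding orthonormal eigenbasis, and define
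\[
D_K(\omega)=\int\sum_{i,j}|K'_{ij}|^2\frac{\omega^2}{\omega^2+(\lambda_i-\lambda_j)^2}\,dk .
\]
This measures the part of the velocity $K'$ that survives until time $1/\omega$.

\begin{lemma}\label{l:sum}
Suppose that for every $k$ we have $K\ge0$ and $\|K''\|\le b$, and that at most $N$ eigenvalues of $K$ exceed $\varepsilon$. Then
\[
D_K(\omega)-D_K(\omega/2)\le bN^2\omega+2b\int\Tr\min(K,\varepsilon)\,dk .
\]
\end{lemma}

\begin{proof}
We may assume that $N\le M$ is an integer. In the difference, a pair with $\lambda_i=\lambda_j$ has weight zero. Any other pair has weight at most $\min(1,\omega/|\lambda_i-\lambda_j|)$.

The function $\Lambda_n=\lambda_1+\dots+\lambda_n$ is the maximum of $\Tr(PK)$ over projections $P$ of rank $n$. Thus $\Lambda_n+nbk^2/2$ is convex. So $\Lambda_n$ is twice differentiable almost everywhere, and periodicity gives $\int\Lambda_n''\,dk\le0$ for this pointwise derivative.

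At a point of twice differentiability, let $P$ project onto the first $n$ eigenvectors. Let $W$ be anti-Hermitian, with $W_{ji}=K'_{ji}/(\lambda_i-\lambda_j)$ when $i\le n<j$ and $\lambda_i\ne\lambda_j$, and with all entries not determined by this equal to zero. Put
\[
\Gamma_n=\sum_{i\le n<j,\ \lambda_i\ne\lambda_j}\frac{|K'_{ij}|^2}{\lambda_i-\lambda_j}.
\]
The function $x\mapsto\Tr(e^{xW}Pe^{-xW}K(k+x))$ touches $\Lambda_n(k+x)$ from below at $x=0$. Hence
\begin{align*}
\Lambda_n''&\ge\Tr(PK'')+2\Tr([W,P]K')+\Tr([W,[W,P]]K)\\
&\ge-nb+4\Gamma_n-2\Gamma_n .
\end{align*}
It follows that $\int\Gamma_n\,dk\le nb/2$. Summing over $n\le N$ shows that the pairs with $\min(i,j)\le N$ contribute at most $bN^2\omega$.

For a fixed unit vector $u$, the function $\langle u,Ku\rangle$ is nonnegative and has second derivative at most $b$. Therefore $\langle u,K'u\rangle^2\le2b\langle u,Ku\rangle$. Compress $K'$ to the span of the eigenvectors with index above $N$, and apply this inequality to an eigenbasis of the compression. We obtain
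\[
\sum_{i,j>N}|K'_{ij}|^2\le2b\sum_{j>N}\lambda_j\le2b\Tr\min(K,\varepsilon).\qedhere
\]
\end{proof}

\subsection{Truncating the Dual Operator}
A family $A$ acts on $L^2(\T\times\Z^d)$. Substitute $\theta-\alpha\cdot n$ for $\theta$ and take Fourier transforms in both variables. This is Aubry duality. It turns $A$ into a direct integral of operators $\hat A(k)$ on $\ell^2(\Z)$, for $k\in(\R/2\pi\Z)^d$, with entries
\[
\hat A(k)_{mm'}=\sum_nA_n(m-m')\,e^{i(k+2\pi m'\alpha)\cdot n}.
\]
Here $A_n(m)$ is the $m$th Fourier coefficient of $A_\theta(0,n)$. The derivation $\partial$ becomes $\partial/\partial k_1$, which we denote by a prime. Also, $\int\hat A(k)_{mm}\,dk=\tau(A)$ for every $m$.

For finite $I\subset\Z$, let $\Pi_I$ be the coordinate projection. Then $\int\|\hat A\Pi_I\|_{\rm HS}^2\,dk=|I|\,\|A\|_2^2$. Polar decomposition gives $A=A_1A_2$ with $\|A_1\|_2^2=\|A_2\|_2^2=\|A\|_1$, so
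\begin{equation}\label{e:block}
\int\|\Pi_J\hat A\,\Pi_I\|_{\rm tr}\,dk\le\sqrt{|I||J|}\ \|A\|_1 .
\end{equation}
Fix $M\ge1$ and put
\[
\Pi=\Pi_{\{1,\dots,M\}},\qquad K=\Pi\hat h\Pi,\qquad Y=(1-\Pi)\hat h\Pi .
\]
These are smooth in $k$, because the entries of $h$ decay exponentially. We regard $K$ as an $M\times M$ matrix.

\begin{lemma}\label{l:trunc}
\begin{enumerate}
\item[(a)] $\int\|Y\|_{\rm tr}\,dk\lesssim t^{-\kappa}\log(2M)$.
\item[(b)] For $\varepsilon,\delta\in(0,1)$ and every $k$, the number of eigenvalues of $K(k)$ above $\varepsilon$ is at most $N:=1+C_\delta M(\varepsilon t)^{-(d-\delta)/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\varphi_0=1,\varphi_1,\varphi_2,\dots$ be Jackson kernels. Thus $\varphi_j$ is a nonnegative trigonometric polynomial of degree at most $2^j$ with $\int\varphi_j=1$ and $\int|s|_\T\varphi_j(s)\,ds\lesssim2^{-j}$. Put $g_j=\int(\varphi_j-\varphi_{j-1})(s)\,h^s\,ds$. By Lemma~\ref{l:heat}(b),
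\[
h=\bar h+\sum_{j\ge1}g_j,\qquad\|g_j\|_1\lesssim t^{-\kappa}2^{-j},
\]
and the series converges in $\|\cdot\|_2$.

The dual of $\bar h$ is diagonal, and the entries of $\hat g_j$ vanish for $|m-m'|>2^j$. Hence $(1-\Pi)\hat g_j\Pi=\Pi_J\hat g_j\Pi_I$ with $|J|\le2^{j+1}$ and $|I|\le\min(M,2^{j+1})$. By \eqref{e:block}, this term contributes $O(t^{-\kappa}\min(1,\sqrt{M/2^j}))$. Now sum over $j$.

(b) By \eqref{e:ell}, $h\le(1+tH)^{-1}\le(1+ctL)^{-1}$. The operator $\hat L(k)$ is diagonal, with entries comparable to $|k/2\pi+m\alpha|_\T^2$. By the min--max principle, it suffices to count the $m\in[1,M]$ with $|k/2\pi+m\alpha|_\T\lesssim(\varepsilon t)^{-1/2}$. By \eqref{e:DC}, two such integers differ by at least $c_\delta(\varepsilon t)^{(d-\delta)/2}$.
\end{proof}

The infinite-volume counterpart of $D_K$ is
\[
D(\omega)=\int_0^\infty\omega e^{-\omega u}\,\tau(e^{iuh}ve^{-iuh}v)\,du .
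\]
Write $x=E-E'$ and $q=\int_0^te^{-uE-(t-u)E'}du$, so that $|e^{-tE}-e^{-tE'}|=q|x|$. By \eqref{e:duh} and the symmetry of $\sigma$,
\begin{equation}\label{e:D}
\|v\|_2^2-D(\omega)=\int q^2\,\frac{q^2x^2}{\omega^2+q^2x^2}\,d\sigma\le\frac{\|[h,v]\|_2^2}{\omega^2}.
\end{equation}

\begin{lemma}\label{l:step}
For $0<\omega\le1$, and with $M$, $\varepsilon$, and $N$ as above,
\[
D(\omega)-D(\omega/2)\lesssim t\left(\frac{t^{-\kappa}\log(2M)}{M\omega}+\frac{N^2\omega}{M}+\sqrt\varepsilon\,t^{-d/2}\right).
\]
\end{lemma}

\begin{proof}
We have
\[
\tau(e^{iuh}ve^{-iuh}v)=\frac1M\int\Tr\big(\Pi e^{iu\hat h}\hat ve^{-iu\hat h}\hat v\Pi\big)\,dk,\qquad\hat v\Pi=K'+Y' .
\]
Duhamel's formula gives $\|e^{iu\hat h}\Pi-e^{iuK}\Pi\|_{\rm tr}\le|u|\,\|Y\|_{\rm tr}$. Use this to replace the first exponential, and then expand $(K'+Y')^*e^{-iu\hat h}(K'+Y')$. In the three terms containing $K'$, replace the second exponential as well. The two mixed terms then vanish. The integrand thus differs from $\Tr(e^{iuK}K'e^{-iuK}K')$ by at most
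\[
4|u|\,\|v\|^2\|Y\|_{\rm tr}+\|Y'\|_{\rm HS}^2 .
\]
Integration by parts gives $\int\|Y'\|_{\rm HS}^2\,dk\le\|\partial^2h\|\int\|Y\|_{\rm tr}\,dk$. Let $D_K$ include the average over $k_2,\dots,k_d$. Then Lemma~\ref{l:heat}(a) yields
\begin{equation}\label{e:compare}
\Big|D(\omega)-\frac{D_K(\omega)}M\Big|\lesssim\frac t{M\omega}\int\|Y\|_{\rm tr}\,dk .
\end{equation}

Next let $f(y)=\varepsilon y/(\varepsilon+y)$. For $y\ge0$ we have $\min(y,\varepsilon)\le2f(y)\le\sqrt{\varepsilon y}$. The resolvent identity gives $|\Tr f(K)-\Tr\Pi f(\hat h)\Pi|\le\|Y\|_{\rm tr}$. Therefore
\[
\int\Tr\min(K,\varepsilon)\,dk\le M\sqrt\varepsilon\,\tau(h^{1/2})+2\int\|Y\|_{\rm tr}\,dk .
\]
Apply Lemma~\ref{l:sum} in the variable $k_1$, with $b\lesssim t$. The claim follows from \eqref{e:compare} at $\omega$ and $\omega/2$, together with \eqref{e:trace} and Lemma~\ref{l:trunc}(a).
\end{proof}

\subsection{Conservation of the Velocity}
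The bound in Lemma~\ref{l:step} can be made small on a large number of consecutive dyadic scales. This controls the velocity for a stretched-exponential time.

\begin{prop}\label{p:cons}
Let $\gamma=\zeta/(8d+8)$. For large $t$,
\[
\|v(T)-\bar v\|_2^2\lesssim t^{-2\gamma}Z\qquad\text{for all }0\le T\le\exp(t^\gamma).
\]
\end{prop}

\begin{proof}
Put $\omega_j=2^{-j}t^{-\zeta}$. By \eqref{e:D} and Lemma~\ref{l:heat}(c), $\|v\|_2^2-D(\omega_0)\lesssim t^{-2\zeta}Z$. Apply Lemma~\ref{l:step} at $\omega_j$ with
\[
M=\lceil2^jt^{d/2}\rceil,\qquad\varepsilon=t^{-8\gamma},\qquad\delta=4\gamma .
\]
Then $N\lesssim2^jt^{4d\gamma+2\gamma}$, and
\begin{align*}
D(\omega_j)-D(\omega_{j+1})&\lesssim Z\big(t^{\zeta-\kappa}(j+\log t)+t^{-\zeta+8d\gamma+4\gamma}+t^{-4\gamma}\big)\\
&\lesssim Z\,t^{-4\gamma}(j+\log t).
\end{align*}
Summing over $0\le j<J:=\lceil4t^\gamma\rceil$ gives $\|v\|_2^2-D(\omega_J)\lesssim t^{-2\gamma}Z$.

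For large $t$ and $T\le\exp(t^\gamma)$, we have $T\le t^{-d}/\omega_J$. Where $q\ge t^{-d}$, it follows that
\[
|e^{iTx}-1|^2\le\min\Big(4,\frac{q^2x^2}{\omega_J^2}\Big)\le\frac{5q^2x^2}{\omega_J^2+q^2x^2}.
\]
By \eqref{e:D},
\[
\|v(T)-v\|_2^2=\int q^2|e^{iTx}-1|^2d\sigma\le5\big(\|v\|_2^2-D(\omega_J)\big)+4t^{-2d}\|V\|_2^2 .
\]
The right side is $O(t^{-2\gamma}Z)$. Lemma~\ref{l:heat}(c) lets us replace $v$ by $\bar v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:transport}]
(a) Define
\[
\Phi_t(\theta)=\sup_{1\le T\le\frac12\exp(t^\gamma)}\ \frac1T\int_0^T\|(v(u)-\bar v)_\theta\,\delta_0\|\,du .
\]
Up to a factor of two, the supremum is bounded by the maximum over the $O(t^\gamma)$ powers of two in $[1,\exp(t^\gamma)]$. Proposition~\ref{p:cons} thus gives $\int\Phi_t^2\,d\theta\lesssim t^{-\gamma}Z$. The number $\|\bar v\delta_0\|=\|\bar v\|_2$ does not depend on $\theta$, and it is at least $c\sqrt Z$ by Lemma~\ref{l:heat}. So, outside a set of phases of measure $O(t^{-\gamma})$,
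\begin{equation}\label{e:good}
\Big\|\int_0^Tv(u)\delta_0\,du\Big\|\gtrsim T\sqrt Z\qquad\text{for }1\le T\le\tfrac12\exp(t^\gamma).
\end{equation}

Let $B_u=e^{-uH}Ve^{-(t-u)H}$. Then $B_u-hV=[H,\int_u^tB_s\,ds]$. By \eqref{e:duh}, we get $v=-thV+[H,R]$ with $\|R\|\le t^2\|V\|$. The time integral of the commutator has norm at most $2\|R\|$. Since $\|h\|\le1$, \eqref{e:disp} and \eqref{e:good} give
\begin{equation}\label{e:final}
\|Xe^{-iTH_\theta}\delta_0\|\ge c\,T\,t^{-1/2-d/4}-Ct .
\end{equation}
By the Borel--Cantelli lemma, almost every $\theta$ satisfies \eqref{e:good} for all large $t=2^j$. Given $T$, take the least power of two $t$ with $2T\le\exp(t^\gamma)$. Then $t\lesssim(\log T)^{1/\gamma}$, and \eqref{e:final} proves (a) for $o=0$. Other starting sites follow by translation.

(b) We first claim that $\sigma(I\times I)\lesssim\eta$ for every interval $I$ of length $3\eta$. Let $E$ be the midpoint of $I$, and put $R=(H-E-i\eta)^{-1}$. Since $\partial R=-RVR$, we have
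\[
\sigma(I\times I)\lesssim\eta^4\|\partial R\|_2^2.
\]
Let $R_B$ be the corresponding resolvent on a cube $B$ of side $l$. On $B$, the operator $X$ is a constant plus a sum of fewer than $l$ half-space projections. The commutator of $R_B$ with each of these has rank $O(l^{d-1})$ and norm at most $2/\eta$. Thus $\|[R_B,X]\|_{\rm tr}\lesssim|B|/\eta$. Also $\|[R_B,X]\|\lesssim\eta^{-2}$, so $\|[R_B,X]\|_{\rm HS}^2\lesssim|B|\eta^{-3}$. Average over $\theta$, divide by $|B|$, and let $B$ grow. Fatou's lemma gives $\|\partial R\|_2^2\lesssim\eta^{-3}$, which proves the claim.

Suppose that $\mathcal N$ intervals of length $\eta$ cover $\Sigma$. The claim gives $\sigma\{|E-E'|\le\eta\}\lesssim\eta\,\mathcal N$. Take $T=\eta^{-2}$, with $t$ chosen as in (a). For small $\eta$, \eqref{e:final} holds on at least half of the phases. Hence
\[
(\log T)^{-C}\lesssim\Big\|\frac1T\int_0^TV(u)\,du\Big\|_2^2\le\int\min\Big(1,\frac4{T^2x^2}\Big)d\sigma\lesssim\eta\,\mathcal N+\eta^2 .
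\]
This proves (b).
\end{proof}

\section{Questions and Open Problems}

The first question concerns the nature of the continuous spectrum found here.

\begin{question}
Does $\Delta_\theta$ have absolutely continuous spectrum for the Rauzy tiling? Does the spectral type of \eqref{e:sturm} depend on $\lambda$?
\end{question}

Theorem~\ref{t:transport}(b) is weaker than the existence of an interval in the spectrum, which is asked for the boat--star tiling in \cite[Questions~8.1 and~8.2]{DEFM}. Our estimate allows a small loss on every scale, and these losses are not summable.

\begin{question}
Does the spectrum of $\Delta_\theta$ contain an interval $[0,\delta)$? Does it at least have positive Lebesgue measure?
\end{question}

The last question is the one that our method leaves untouched.

\begin{question}
For almost every Penrose or Ammann--Beenker tiling, is the pure point subspace of the Laplacian spanned by locally-supported eigenfunctions?
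\end{question}

\end{document}
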